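\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\mP}{\mathbb P}
\newcommand{\mC}{\mathbb C}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\ram}{\mathrm{ram}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\title[Prym curves of genus 9]{On the rational connectedness of the moduli space of Prym curves of genus 9}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cR_9$ be the moduli space of \'etale double covers of curves of genus 9. Farkas and Verra showed that it is uniruled. We prove that the following spaces are rationally connected: (a) $\cR_9$; (b) the moduli space $\cR_{8,2}$ of double covers of curves of genus 8 branched at two points; (c) the moduli space $\cS_7^+$ of even spin curves of genus 7.
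\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth, irreducible, complex projective curve of genus $g$. A non--trivial line bundle $\eta$ on $C$ with $\eta^2\cong\sO_C$ defines an \'etale double cover of $C$. The pairs $(C,\eta)$ are called \emph{Prym curves}, and we denote their moduli space by $\cR_g$. Similarly, $\cR_{g,2}$ parametrizes triples $(C,x+y,\eta)$ with $x\neq y$ and $\eta^2\cong\sO_C(x+y)$, and $\cS_g^+$ parametrizes pairs $(C,\theta)$ with $\theta$ an even theta--characteristic.

The space $\cR_g$ is unirational for $g\leq 7$ (see \cite{FV2} and the references there). It is of general type for $g=13$ and for all large $g$ (see \cite{FJP,FL}). Farkas and Verra proved that it is uniruled for $g=8$ and $g=9$ in \cite{FV2,FV3}, and 9 is the largest genus for which this is known. Their proof in genus 9 is indirect. It shows that the canonical class is not pseudo--effective, and it leaves open whether the maximal rationally connected quotient is a point. They ask whether $\cR_9$ is unirational.

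The space $\cS_g^+$ is uniruled if and only if $g\leq 7$ (see \cite{F,FV1}), and the same problem arises in the last case $g=7$. As for $\cR_{g,2}$, it is uniruled for $3\leq g\leq 6$ by \cite{Bu}, and parametrizations in low genus are given in \cite{LKV}. To our knowledge even the uniruledness of $\cR_{8,2}$ was unknown.

Here we show that $\cR_{8,2}$, $\cR_9$ and $\cS_7^+$ are rationally connected (Theorems \ref{thm:82}, \ref{thm:9} and \ref{thm:7}). In particular the locus of Prym varieties in $\mathcal A_8$ is rationally connected.

In \S\ref{sec:prel} we give two criteria for rational connectedness. Both reduce the problem to a divisor. The idea of using a boundary divisor for this purpose goes back to the work of Bruno and Verra on $\cM_{15}$ \cite{BV}.

The main work is in \S\ref{sec:82}, which treats $\cR_{8,2}$. We start from plane septics of genus 8 with coincident branch points, which we parametrize by symmetric matrices. We separate the branch points by a pencil of contact curves, similar to the pencil of octics in \cite{FV3}. Then we leave the locus of septics along a conic in a linear system of curves of type $(5,5)$ on a quadric. The required transversality comes from the irreducibility of the theta group representation.

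The space $\cR_{8,2}$ is birational to a boundary divisor of $\overline\cR_9$. In \S\ref{sec:9} we deduce the result for $\cR_9$, using the theorem of \cite{FV3} and a divisor class computed in \cite{FL}. In \S\ref{sec:7} we treat $\cS_7^+$, and along the way we prove that the space of two--pointed even spin curves of genus 6 is unirational.

We do not prove that any of the three spaces is unirational. That stronger question of Farkas and Verra remains open.

\section{Preliminaries}\label{sec:prel}

\subsection{Rational curves meeting a divisor}
A variety is \emph{rationally connected} if a smooth projective model of it is. Two points of a projective variety are \emph{linked} if a connected chain of rational curves joins them. Being linked is preserved under specialization, and any two points of a rationally connected projective variety are linked.

\begin{lem}\label{lem:div}
Let $V$ be an irreducible variety and $S\subset V$ a rationally connected prime divisor, not contained in the singular locus of $V$. Consider the points of $S$ that lie on an irreducible rational curve, not necessarily complete, which is not contained in $S$. If no countable union of proper closed subsets of $S$ contains all these points, then $V$ is rationally connected.
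\end{lem}

\begin{proof}
We may assume that $V$ is smooth and projective. The scheme $\mathrm{Hom}(\mP^1,V)$ has countably many components. So there is an irreducible family of rational curves, not contained in $S$, whose intersections with $S$ are dense in $S$. The closure of their union is irreducible and strictly contains $S$, hence it is $V$.

Let $V\dashrightarrow B$ be the maximal rationally connected fibration. It is proper over a dense open subset of $B$, and its very general fibre contains every rational curve that meets it (see \cite[IV.5]{Ko}). Hence $S$ dominates $B$, and $B$ is rationally connected. Then so is $V$, by \cite{GHS}.
\end{proof}

\begin{prop}\label{prop:crit}
Let $X$ be a normal projective variety with finite quotient singularities, and let $D_1,\ldots,D_r$ be prime divisors on $X$. Assume that:
\begin{enumerate}
\item[(i)] $K_X+\sum c_iD_i$ is $\mQ$--linearly equivalent to an effective divisor, for some rational numbers $c_i\geq0$;
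\item[(ii)] for each $i$, any two points of $D_i$ are linked in $X$;
\item[(iii)] either $K_X$ is not pseudo--effective, or $X$ is uniruled and has canonical singularities off $\bigcup D_i$.
\end{enumerate}
Then $X$ is rationally connected.
\end{prop}

\begin{proof}
The variety $X$ is $\mQ$--factorial and klt. We claim that its general point lies on a rational curve meeting some $D_i$.

Suppose that $K_X$ is not pseudo--effective. By \cite[Cor.~1.3.3]{BCHM} there is a birational contraction $X\dashrightarrow X'$ onto a Mori fibre space $X'\to T$. The class $K_{X'}$ is negative on a general curve in a general fibre. By (i), the transform of some $D_i$ is positive on this curve, so $D_i$ dominates $T$. The general fibre is a klt Fano variety, hence it is rationally connected by \cite{Z}. Passing to a common resolution of $X$ and $X'$, we get the claim.

In the other case, let $\rho:\tilde X\to X$ be a resolution and $R$ a free rational curve through a general point of $\tilde X$. Then $K_{\tilde X}\cdot R<0$. If $\rho(R)$ misses $\bigcup D_i$, then $R$ misses all exceptional divisors of negative discrepancy. This gives $\rho^*(K_X+\sum c_iD_i)\cdot R<0$, contrary to (i).

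By the claim and (ii), $X$ is rationally chain connected. For klt varieties this implies rational connectedness, by \cite[Cor.~1.5]{HM}.
\end{proof}

\subsection{Points of order two}

\begin{lem}\label{lem:theta}
Let $C$ be a smooth curve of genus $g\geq 2$, with Jacobian $J$.
\begin{enumerate}
\item[(a)] If $P$ is a line bundle of degree $g-1$, then $H^0(P\otimes\alpha)=0$ for some $\alpha\in J[2]$.
\item[(b)] If $P_1,P_2$ are line bundles of degree $g$, then $H^0(P_1\otimes P_2)$ is spanned by the products $s_1s_2$, where $s_i\in H^0(P_i\otimes\alpha)$ and $\alpha\in J[2]$.
\item[(c)] If $\alpha\in J$, then $H^0(\theta\otimes\alpha)=0$ for some even theta--characteristic $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be a line bundle on $J$ algebraically equivalent to $2\Theta$. The sections of $N$ vanishing on $J[2]$ form a subspace invariant under the theta group of $N$. This group acts irreducibly on $H^0(N)$ by \cite{Mu}, and $|N|$ is base point free. So no non--zero section of $N$ vanishes on $J[2]$. Applying this to twice a translate of $\Theta$ gives (a).

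For (b), consider on $J\times C$ the two pull--backs of the theta divisor
\begin{align*}
\Theta_1&=\{(\alpha,p): h^0(P_1\otimes\alpha(-p))>0\},\\
\Theta_2&=\{(\alpha,p): h^0(P_2\otimes\alpha^{-1}(-p))>0\}.
\end{align*}
By Riemann's theorem, $\Theta_1$ cuts out on $\{\alpha\}\times C$ the unique divisor of $|P_1\otimes\alpha|$ if $h^0(P_1\otimes\alpha)=1$, and it contains $\{\alpha\}\times C$ otherwise. The same holds for $\Theta_2$ and $P_2\otimes\alpha^{-1}$. By the see--saw principle, $\Theta_1+\Theta_2$ is the divisor of an element
$$\vartheta\in H^0(N)\otimes H^0(P_1\otimes P_2),$$
with $N$ as above. Each value $\vartheta(\alpha)$ is the product of a section of $P_1\otimes\alpha$ and a section of $P_2\otimes\alpha^{-1}$.

The rational map $J\dashrightarrow|P_1\otimes P_2|\cong\mP^g$ defined by $\vartheta$ has finite fibres, because a divisor has finitely many subdivisors. So the values of $\vartheta$ span $H^0(P_1\otimes P_2)$. A linear form that kills $\vartheta(\alpha)$ for all $\alpha\in J[2]$ gives a section of $N$ vanishing on $J[2]$. It therefore kills all values of $\vartheta$, and it is zero.

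For (c), recall that the theta functions $\theta[m](2z)$ with even characteristic $m$ span the even sections of $\sO_J(4\Theta)$. These include the squares of the sections of $\sO_J(2\Theta)$, so they have no common zero.
\end{proof}

\subsection{Symmetric matrices}\label{ssec:sym}
We will use the following classical fact (see \cite[Thm.~B and \S4]{Be}). Let $\Gamma\subset\mP^2$ be an integral curve of degree $d$. Let $\theta$ be a torsion free sheaf of rank 1 on $\Gamma$, with a symmetric isomorphism $\theta\cong\mathcal Hom(\theta,\omega_\Gamma)$ and with $H^0(\theta)=0$. Then there is a resolution
$$
0\longrightarrow V\otimes\sO_{\mP^2}(-1)\overset{M}{\longrightarrow}V^\vee\otimes\sO_{\mP^2}\longrightarrow\theta(1)\longrightarrow0,
$$
where $V^\vee=H^0(\theta(1))$ has dimension $d$, $M$ is symmetric, and $\det M$ defines $\Gamma$. Conversely, every symmetric matrix of linear forms whose determinant defines $\Gamma$ arises in this way.

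\section{Double covers of curves of genus 8 branched at two points}\label{sec:82}

This section is devoted to the following result.

\begin{thm}\label{thm:82}
The moduli space $\cR_{8,2}$ is rationally connected.
\end{thm}

It is convenient to allow the branch points to coincide. Let $\cR$ be the moduli space of triples $(C,D,\eta)$, where $C$ is smooth of genus 8, $D$ is an effective divisor of degree 2, and $\eta^2\cong\sO_C(D)$. For fixed $C$ the pairs $(D,\eta)$ form an \'etale cover of $\Sym^2C$. This cover is connected, because $\pi_1(\Sym^2C)$ surjects onto the first homology of the Jacobian. So $\cR$ is irreducible, and it is smooth over the curves without automorphisms. It contains $\cR_{8,2}$ as a dense open subset.

By \cite{EH1,EH2}, the locus of curves of genus 8 with a $g^2_7$ has a unique divisorial component $\cB\subset\cM_8$, and
\begin{equation}\label{eq:bn}
[\overline\cB]=c\Big(11\lambda-\tfrac32\delta_0-\sum_{i=1}^4i(8-i)\delta_i\Big),\qquad c>0.
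\end{equation}
The general curve of $\cB$ has no automorphisms. The preimage $\cR_\cB\subset\cR$ of $\cB$ is a prime divisor, to which we will apply Lemma \ref{lem:div}.

\subsection{Plane septics}

\begin{prop}\label{prop:sept}
The divisor $\cR_\cB$ is rationally connected.
\end{prop}

\begin{proof}
Let $Y$ be the blow--up of $\mP^2$ at general points $n=(n_1,\ldots,n_7)$. Denote by $H$ the class of a line and by $E$ the sum of the exceptional curves. The system $|7H-2E|=|H-2K_Y|$ has dimension 14, and its smooth members have genus 8. Let $\cT$ be the variety of quadruples $(n,C,D,\eta)$, with $C$ a smooth member and $(C,D,\eta)\in\cR$. It is smooth and irreducible.

The ideal of seven general points is generated by cubics. Hence the Petri map
$$H^0(\sO_C(H))\otimes H^0(\sO_C(-K_Y))\longrightarrow H^0(\omega_C)$$
is surjective, and $\sO_C(H)$ is an isolated point of $W^2_7(C)$. The curves $C$ therefore depend on $14+14-8=20$ moduli, and $\cT$ dominates $\cR_\cB$. We will show in two steps that $\cT$ is rationally connected.

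\medskip\noindent{\bf Step 1}: coincident branch points.\medskip

If $D=2x$, then $\eta=\epsilon(x)$ with $\epsilon^2\cong\sO_C$.

\begin{cla}\label{cla:uni}
The locus in $\cT$ where $D=2x$ has a unirational component $\cT_0$, which dominates the space of triples $(n,C,x)$, and at whose general point
\begin{equation}\label{eq:van}
H^0(C,\epsilon(-K_Y))=0.
\end{equation}
\end{cla}

\begin{proof}[Proof of Claim \ref{cla:uni}]
Take $(n,C)$ general. Then $C$ is the normalization of a septic $\Gamma$ with nodes at the points $n_i$. Let $x_i,y_i\in C$ be the points over $n_i$. Since $-K_Y\cdot C=7$, Lemma \ref{lem:theta}(a) gives an $\epsilon$ satisfying \eqref{eq:van}.

Set $\theta_C=\epsilon(2H)$, so that $\theta_C^2\cong\omega_C(\sum(x_i+y_i))$. By \eqref{eq:van} we have $H^0(\epsilon(2H-E))=0$. It follows that $H^0(\theta_C)$ has dimension 7 and that it injects in
$$\bigoplus_{i=1}^7\big(\theta_C|_{x_i}\oplus\theta_C|_{y_i}\big).$$
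The $i$--th summand is a hyperbolic plane for the form $\Res_{x_i}s^2+\Res_{y_i}s^2$. By the residue theorem $H^0(\theta_C)$ is a maximal isotropic subspace of the sum.

Such a subspace is transverse to at least one of the $2^7$ subspaces obtained by choosing an isotropic line in each plane. Indeed, transversality means that the corresponding coordinate of its pure spinor is non--zero. We glue $\theta_C$ at the nodes along these lines. The result is a line bundle $\theta$ on $\Gamma$ with $\theta^2\cong\omega_\Gamma$ and $H^0(\theta)=0$.

Let $M=(m_{ij})$ be the $7\times7$ matrix given by \S\ref{ssec:sym}. It has corank 1 at every point of $\Gamma$. By \eqref{eq:van}, no non--zero section of $\theta(1)$ vanishes at all the nodes. So the kernels of $M(n_1),\ldots,M(n_7)$ span $V$, and we may assume that they are the coordinate axes. Then $m_{ij}$ vanishes at $n_i$ and at $n_j$. Moreover the differential of $\det M$ at $n_i$ is zero, and it is a non--zero multiple of that of $m_{ii}$. Thus
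\begin{equation}\label{eq:mat}
m_{ii}=0,\qquad m_{ij}=c_{ij}\ell_{ij}\quad(i\neq j),
\end{equation}
where $\ell_{ij}=\ell_{ji}$ is an equation of the line $\langle n_i,n_j\rangle$ and $c_{ij}=c_{ji}\in\mC$. If $x\in C$ is general, then $\ker M(x)$ is spanned by a vector $k$ with non--zero coordinates.

Conversely, consider all $(n,x,k,(c_{ij}))$ such that $x$ lies on none of the lines $\ell_{ij}$, $k\in(\mC^*)^7$, and the matrix \eqref{eq:mat} satisfies $M(x)k=0$. In the variables $w_{ij}=c_{ij}\ell_{ij}(x)k_ik_j$, the last condition reads
$$\sum_{j\neq i}w_{ij}=0,\qquad 1\leq i\leq7.$$
These seven equations are independent, because $\mu_i+\mu_j=0$ for all $i\neq j$ forces $\mu=0$. So these data form a vector bundle over a rational variety.

On a dense open subset of this bundle, $\det M$ is a septic with seven nodes and $M$ has corank 1 along it. There the cokernel of $M$, pulled back to $C$ and twisted by $-3H$, is a line bundle $\epsilon$ with $\epsilon^2\cong\sO_C$. We get a rational map to $\cT$, and the closure $\cT_0$ of its image has the required properties.
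\end{proof}

\medskip\noindent{\bf Step 2}: separating the branch points.\medskip

Take a general point $(n,C,2x,\epsilon(x))$ of the divisor $\cT_0$. The tangent line $\ell$ to $\Gamma$ at $x$ misses the nodes. It cuts out on $C$ a divisor $2x+T$, where $T$ is reduced of degree 5 and $x\notin T$.

The bundle $\epsilon(x-K_Y)$ has degree 8, so it is represented by an effective divisor $Z$. By \eqref{eq:van}, $x\notin Z$. We have
$$\sO_C(T+2Z)\cong\sO_C(H-2K_Y)=\sO_C(C).$$
Since $H^1(\sO_Y)=0$, there is a section $b\in H^0(\sO_Y(C))$ that cuts out $T+2Z$ on $C$. Let $F=0$ be the equation of $C$, and set $C_\tau=\{F+\tau b=0\}$.

For $\tau$ in a Zariski neighbourhood of $0$, the curve $C_\tau$ is smooth. The base scheme of the pencil is again the divisor $T+2Z$ on $C_\tau$. Write $\ell\cdot C_\tau=T+D_\tau$ and set $\eta_\tau=\sO_{C_\tau}(Z+K_Y)$. Then
$$\eta_\tau^2\cong\sO_{C_\tau}(H-T)\cong\sO_{C_\tau}(D_\tau),\qquad\eta_0\cong\epsilon(x).$$
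This defines a rational curve in $\cT$ through the given point.

Let $w$ be a coordinate on $\ell$ centered at $x$. Then $D_\tau$ has equation $w^2+\tau q(w)=0$, where $\deg q\leq2$, and $q(0)\neq0$ because $b(x)\neq0$. So $D_\tau$ is reduced for general $\tau$, and the curve is not contained in $\cT_0$. By Lemma \ref{lem:div}, $\cT$ is rationally connected.
\end{proof}

\subsection{A conic through a double cover}

The next construction moves a branched double cover along a rational curve, keeping the branch points fixed on the surface.

\begin{prop}\label{prop:conic}
Let $Y$ be a smooth projective surface with $H^1(\sO_Y)=0$, and let $C\subset Y$ be a smooth irreducible curve. Let $L_1,L_2$ be divisors on $Y$ such that
$$L_1+L_2\sim C,\qquad H^1(L_1-L_2)=H^1(L_2-L_1)=0.$$
Let $\eta$ be a line bundle on $C$, and let $\sigma\in H^0(\eta^2)$ have reduced divisor $D$. Let $s_i\in H^0(\eta^{-1}(L_i))$ be non--zero, for $i=1,2$.

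Then there is a family $(C_\tau,\eta_\tau)$ over a Zariski neighbourhood of $0\in\mathbb A^1$, with $(C_0,\eta_0)=(C,\eta)$, such that $C_\tau\in|C|$ is smooth, it contains $D$, and $\eta_\tau^2\cong\sO_{C_\tau}(D)$. The tangent vector to $\tau\mapsto C_\tau$ at $0$ is $2\sigma s_1s_2\in H^0(\sO_C(C))$.
\end{prop}

\begin{proof}
Let $F=0$ be the equation of $C$. By the vanishing hypotheses, $\sigma s_1^2$, $\sigma s_1s_2$ and $\sigma s_2^2$ extend to sections
$$a\in H^0(Y,2L_1),\qquad b\in H^0(Y,C),\qquad d\in H^0(Y,2L_2).$$
Then $ad-b^2=FG$ for some $G\in H^0(Y,C)$. We define $C_\tau$ by the equation
$$F_\tau=F+2\tau b-\tau^2G=0.$$
The assertion on the tangent vector is clear.

Fix $z\in C$ and trivialize all line bundles near $z$. Extend $\sigma,s_1,s_2$ to local functions $\Sigma,S_1,S_2$ on $Y$, and write
$$a=\Sigma S_1^2+\alpha F,\qquad b=\Sigma S_1S_2+\beta F,\qquad d=\Sigma S_2^2+\delta F.$$
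Set $q=\delta S_1^2-2\beta S_1S_2+\alpha S_2^2$ and $u=(1+\tau\beta)^2-\tau^2\alpha\delta$. Note that $u$ is a unit at $(z,0)$. We have $G=\Sigma q+(\alpha\delta-\beta^2)F$, and therefore
$$F_\tau=uF+\Sigma\,(2\tau S_1S_2-\tau^2q).$$
Substituting for $uF$ in $ua=u\Sigma S_1^2+\alpha uF$, we find
\begin{equation}\label{eq:square}
ua\equiv\Sigma\,\big((1+\tau\beta)S_1-\tau\alpha S_2\big)^2\pmod{F_\tau}.
\end{equation}

If $z\notin D$, then $\Sigma$ is a unit. If $z\in D$, then the ideal $(F_\tau,\Sigma)=(F,\Sigma)$ defines $\{z\}\times\mathbb A^1$ near $(z,0)$. So over a suitable neighbourhood $U$ of $0$ the curves $C_\tau$ are smooth and contain $D$. By \eqref{eq:square}, the divisor of $a$ on their total space is $D\times U+2\mathcal Z$, where $\mathcal Z$ is a relative divisor whose fibre $Z_0$ is the divisor of $s_1$. We take $\eta_\tau=\sO_{C_\tau}(L_1-Z_\tau)$.
\end{proof}

\subsection{Curves of type $(5,5)$}

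Let now $Y_p$ be the blow--up of $Q=\mP^1\times\mP^1$ at general points $p=(p_1,\ldots,p_8)$. Denote by $A,B$ the classes of the two rulings and by $E$ the sum of the exceptional curves. We consider the linear system
$$\Lambda_p=|5A+5B-2E|=|A+B-2K_{Y_p}|.$$
Its members have self--intersection 18 and arithmetic genus 8.

\begin{prop}\label{prop:hyp}
Let $C$ be a general curve of $\cB$. Then $C$ occurs in $\Lambda_p$ for some $p$, in such a way that near $C$ the members of $\Lambda_p$ belonging to $\cB$ form a smooth hypersurface.
\end{prop}

\begin{proof}
Write $Y=Y_p$. First, $\Lambda_p$ is very ample of dimension 11. It suffices to check this for very general $p$. Then $-K_Y$ is nef, and the anticanonical curve is the only irreducible curve orthogonal to it. So the nef class $A+B-3K_Y$, whose square is 26, has degree at least 3 on every curve. Reider's theorem gives very ampleness, and the dimension follows from Riemann--Roch and vanishing.

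Take a Lefschetz pencil in $\Lambda_p$. Its members are irreducible, because the vanishing cycles are conjugate and span the first homology of a smooth member. For this pencil we have
$$\lambda=\chi(\sO_Y)+7=8,\qquad\delta_0=e(Y)+18+28=58,\qquad\delta_i=0\quad(i>0).$$
By \eqref{eq:bn}, its intersection number with $\overline\cB$ is $c(88-87)>0$.

Let $\mathcal V$ be the variety of pairs $(p,C)$, where $C\in\Lambda_p$ is irreducible with at most one node. It has dimension 27. We claim that the fibres of the moduli map $\mu:\mathcal V\to\overline\cM_8$ have dimension at most 6.

Indeed, the map $f:C\to Q$ determines $p$ up to finitely many choices, and its first order deformations are given by
$$H^0(f^*T_Q)=H^0(\sO_C(2A))\oplus H^0(\sO_C(2B)).$$
We have $H^1(Y,K_Y-2A)=0$, and $H^0(Y,A+3B-E)=0$ because $p$ is general. Hence $H^0(\omega_C(-2A))=0$, so that $h^0(\sO_C(2A))=3$. The same holds for $B$, and the claim follows.

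Thus $\mu$ is dominant and $\mu^{-1}(\overline\cB)$ is a divisor. It meets the general pencil in the general $\Lambda_p$, so one of its components dominates $Q^8$. The image of this component under $\mu$ has dimension at least $26-6=20$, hence it is dense in $\overline\cB$. A general point of the component has the required property.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{thm:82}]
Take $C\in\Lambda_p$ as in Proposition \ref{prop:hyp}, and set $N=\sO_C(C)$. Let $\Pi\subset H^0(N)$ be the tangent hyperplane at $C$ to the hypersurface of curves in $\cB$. Let $D=x+y$ be general. Then $H^0(N(-D))\not\subset\Pi$, because a general section of $N$ vanishes at a general pair of points. Set
$$L_1=3A+2B-E,\qquad L_2=2A+3B-E.$$
Since $H^1(\pm(A-B))=0$, these divisors satisfy the hypotheses of Proposition \ref{prop:conic}.

Both have degree 9 on $C$. So if $\eta$ is a square root of $\sO_C(D)$, the bundles $\eta^{-1}(L_i)$ have degree 8, and their product is $N(-D)$. The square roots form a torsor under the points of order two. By Lemma \ref{lem:theta}(b), we can choose $\eta$ and $s_i\in H^0(\eta^{-1}(L_i))$ so that $\sigma s_1s_2\notin\Pi$.

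Proposition \ref{prop:conic} now gives a rational curve in $\cR$ through $(C,D,\eta)$ that is not contained in $\cR_\cB$. Here $C\in\cB$ and $D$ are general, and $\cR_\cB$ is irreducible and finite over the space of pairs $(C,D)$. So the points obtained do not lie in a countable union of proper closed subsets of $\cR_\cB$. The theorem follows from Proposition \ref{prop:sept} and Lemma \ref{lem:div}.
\end{proof}

\section{Prym curves of genus 9}\label{sec:9}

\begin{thm}\label{thm:9}
The moduli space $\cR_9$ is rationally connected.
\end{thm}

We use the compactification $\overline\cR_9$ and the notation of \cite[\S1]{FL}. It is a normal projective variety with finite quotient singularities. There are three boundary divisors $\Delta_0'$, $\Delta_0''$, $\Delta_0^\ram$ over $\Delta_0$, and $\Delta_0^\ram$ is birational to $\cR_{8,2}$.

For $1\leq i\leq4$ there are three more boundary divisors $\Delta_i$, $\Delta_{9-i}$, $\Delta_{i:9-i}$, whose general curves have components of genera $i$ and $9-i$. The bundle $\eta$ is non--trivial, respectively, only on the first component, only on the second, and on both. By \cite[Thm.~1.5]{FL},
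\begin{equation}\label{eq:can}
\begin{aligned}
K_{\overline\cR_9}={}&13\lambda-2(\delta_0'+\delta_0'')-3\delta_0^\ram-(\delta_1+\delta_8+\delta_{1:8})\\
&-2\sum_{i=1}^4(\delta_i+\delta_{9-i}+\delta_{i:9-i}).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:eff}
For $m\gg0$, the class
$$K_{\overline\cR_9}+\tfrac34\,\delta_0^\ram+m\sum_{i=1}^4(\delta_i+\delta_{i:9-i})$$
is represented by an effective $\mQ$--divisor.
\end{lem}

\begin{proof}
By \cite[Thms.~0.2 and 2.3]{FL}, on the locus of irreducible curves with at most one node there is an effective divisor of class $10\big(13\lambda-2(\delta_0'+\delta_0'')-\frac94\delta_0^\ram\big)$. Dividing its closure by 10, we get an effective $\mQ$--divisor $\mathcal D$ of class
$$13\lambda-2(\delta_0'+\delta_0'')-\tfrac94\delta_0^\ram-\sum_{i=1}^4(b_i\delta_i+b_{9-i}\delta_{9-i}+b_{i:9-i}\delta_{i:9-i}),$$
which does not contain any $\Delta_{9-i}$. By \eqref{eq:can}, it suffices to show that $b_8\geq3$ and that $b_{9-i}\geq2$ for $2\leq i\leq4$.

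We use the standard test curves (see \cite[\S1]{FL}). Attach a fixed pointed Prym curve of genus $9-i$ to a base point of a Lefschetz pencil of curves of genus $i$, and let $\eta$ be trivial on the moving component.

For $i=1$ take a pencil of plane cubics. It has $(\lambda,\delta_0',\delta_8)=(1,12,-1)$. For $2\leq i\leq4$ take a pencil on a K3 surface. It has $(\lambda,\delta_0',\delta_{9-i})=(i+1,6i+18,-1)$. In both cases the other boundary classes have degree 0. These curves sweep out $\Delta_{9-i}$, so they meet $\mathcal D$ non--negatively. This gives $b_8\geq11$ and $b_{9-i}\geq23-i$.
\end{proof}

\begin{lem}\label{lem:link}
For $1\leq i\leq4$, every point of $\Delta_i$ and of $\Delta_{i:9-i}$ is linked to a point of $\Delta_0^\ram$.
\end{lem}

\begin{proof}
The space of pointed Prym curves of genus $i\leq4$ is unirational, as the classical models show.

For $i=1,2$ the double cover is given by $u^2=f(x)$, $v^2=h(x)$, with $\deg f=2$ and $\deg h=2i$. For $i=3$ it is given by $u^2=q_1$, $uv=q_2$, $v^2=q_3$, where the $q_j$ are ternary quadratic forms. For $i=4$ it is the restriction to a quadric section of the double cover of the Cayley cubic surface (see \cite{BS,Ca}). In each case we first choose the marked point, together with a lift $(u,v)$ if $i\leq3$. The condition that the curve pass through it is then linear in the equations.

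Now take a general point of $\Delta_i$ or $\Delta_{i:9-i}$. Keep the component of genus $9-i$ fixed and let the pointed Prym curve of genus $i$ vary. The closure of the resulting locus is unirational, and it meets $\Delta_0^\ram$. This proves the assertion for a general point, and the rest follows by specialization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:9}]
We apply Proposition \ref{prop:crit} to $\Delta_0^\ram$ and to the divisors $\Delta_i$, $\Delta_{i:9-i}$ with $1\leq i\leq4$. Condition (i) is Lemma \ref{lem:eff}. Condition (ii) follows from Theorem \ref{thm:82} and Lemma \ref{lem:link}. Finally, Farkas and Verra prove in \cite{FV3} that $K_{\overline\cR_9}$ is not pseudo--effective, which is (iii).
\end{proof}

\section{Even spin curves of genus 7}\label{sec:7}

\begin{thm}\label{thm:7}
The moduli space $\cS_7^+$ is rationally connected.
\end{thm}

The relevant boundary divisors are built from the spaces $\cS^\pm_{6,n}$ of $n$--pointed spin curves of genus 6, so we study these first.

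\subsection{Pointed spin curves of genus 6}
Let $U=\mC^3$, with basis $n_1,n_2,n_3$, and set $n_4=n_1+n_2+n_3$. Let $Y$ be the blow--up of $\mP(U)$ at these four points, with exceptional curves $E_i$ and line class $H$. The map $|-2K_Y|\dashrightarrow\cM_6$ is birationally the quotient by the symmetric group $\mathfrak S_5$ (see \cite{SB}).

Let $\ell_{ij}\in U^\vee$ be an equation of the line $\langle n_i,n_j\rangle$. The six points $\ell_{ij}\in\mP(U^\vee)$ are the vertices of a complete quadrilateral, so they lie on no conic.

\begin{prop}\label{prop:62}
The space $\cS^+_{6,2}$ is unirational.
\end{prop}

\begin{proof}
The monodromy group $\mathrm{Sp}_{12}(\mathbb F_2)$ on points of order two is simple, and it is not a quotient of $\mathfrak S_5$. So it does not shrink on passing from $\cM_6$ to $|-2K_Y|$. Hence the pairs $(C,\theta)$, with $C\in|-2K_Y|$ smooth and $\theta$ even, form an irreducible variety. By Lemma \ref{lem:theta}(c), the general pair satisfies
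\begin{equation}\label{eq:van6}
H^0(\theta)=0,\qquad H^0(\theta(H-E_i-E_j-E_k))=0\quad(i<j<k).
\end{equation}

Apply \S\ref{ssec:sym} to the direct image of $\theta$ on the plane sextic. We get a $6\times6$ matrix $M$ such that each $K_i=\ker M(n_i)\subset V$ has dimension 2. By \eqref{eq:van6}, any three of the $K_i$ span $V$. So we can identify $V$ with $\mC^2\otimes U$ in such a way that $K_i=\mC^2\otimes n_i$.

Let $W$ be the vector space of all $M\in U^\vee\otimes\Sym^2V^\vee$ with $M(n_i)K_i=0$ for $1\leq i\leq4$. By what we have just seen, the general $M\in W$ defines a sextic with exactly four nodes and an even theta--characteristic on its normalization, and the map $W\dashrightarrow\cS_6^+$ is dominant.

We view vectors of $V$ as linear maps $U^\vee\to\mC^2$. Whenever $\{i,j,m,n\}=\{1,2,3,4\}$ and $S$ is a symmetric bilinear form on $\mC^2$, the space $W$ contains the matrix
\begin{equation}\label{eq:gen}
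M(p)(\xi,k)=\ell_{ij}(p)\,S\big(\xi(\ell_{mn}),k(\ell_{mn})\big).
\end{equation}

\begin{cla}\label{cla:ev}
Let $p\neq p'$ be points of $\mP(U)$ lying on none of the lines $\ell_{ij}$, and let $k,k'\in V$ be non--zero.
\begin{enumerate}
\item[(a)] The map $W\to V^\vee$, $M\mapsto M(p)k$, is surjective.
\item[(b)] Assume that $k,k'$ have rank 2, and that $k(\ell_{ij}),k'(\ell_{ij})$ are independent for all $i\neq j$. Then the map $W\to V^\vee\oplus V^\vee$, $M\mapsto(M(p)k,M(p')k')$, is surjective.
\end{enumerate}
\end{cla}

\begin{proof}[Proof of Claim \ref{cla:ev}]
(a) Let $\xi\in V$ annihilate the image. By \eqref{eq:gen}, at each of the six points $\ell_{mn}$ either $\xi$ or $k$ vanishes. If $\xi\neq0$, the six points lie on two lines, which is impossible.

(b) Let $(\xi,\xi')$ annihilate the image. By \eqref{eq:gen}, in $\Sym^2\mC^2$ we have
$$\ell_{ij}(p)\,\xi(\ell_{mn})\cdot k(\ell_{mn})+\ell_{ij}(p')\,\xi'(\ell_{mn})\cdot k'(\ell_{mn})=0.$$
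So $\xi(\ell_{mn})$ is a multiple of $k'(\ell_{mn})$. The quadratic form $\ell\mapsto\det(\xi(\ell),k'(\ell))$ then vanishes at the six points, hence identically. As $k'$ has rank 2, we get $\xi=tk'$ for a scalar $t$. In the same way $\xi'=t'k$. It follows that $t\ell_{ij}(p)+t'\ell_{ij}(p')=0$ for all $i\neq j$, and so $t=t'=0$.
\end{proof}

Take $M\in W$ general, two general points $p,p'$ of its sextic, and generators $k,k'$ of $\ker M(p)$ and $\ker M(p')$. By (a), the triples $(M,p,k)$ with $p$ off the six lines, $k\neq0$ and $M(p)k=0$ form a vector bundle over the space of pairs $(p,k)$. This bundle is irreducible, so $k$ and $k'$ have rank 2. The two coordinates of $k(\ell_{ij})$ are independent sections of $\theta(1)$, so their ratio is not constant along the curve. Thus the hypotheses of (b) hold.

By (b), over the open set of $(p,k,p',k')$ satisfying these hypotheses, the matrices with $M(p)k=M(p')k'=0$ form a vector bundle. Its total space is rational and it dominates $\cS^+_{6,2}$.
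\end{proof}

\begin{prop}\label{prop:61}
The space $\cS^-_{6,1}$ is unirational.
\end{prop}

\begin{proof}
Consider an elliptic curve $\Gamma$ with origin $o$, four further marked points, and a non--trivial line bundle $\epsilon$ of order two. These data form a rational variety of dimension 5, by \cite[Cor.~4.25]{Kr} (see also \cite[\S1]{FV4}). Embed $\Gamma$ in the plane by $|3o|$ and send the four points to $n_1,\ldots,n_4$. Then $\Gamma\in|-K_Y|$.

Choose a general $D\in|\epsilon(-K_Y)|\cong\mP^4$. The curves $C\in|-2K_Y|$ that cut out $2D$ on $\Gamma$ form an affine space of dimension 6, and the general one is smooth by Bertini's theorem. On $C$ we have $\omega_C\cong\sO_C(2D)$. Also $h^0(\sO_C(D))=1$, because $\Gamma$ is the only anticanonical curve containing $D$. So $\sO_C(D)$ is an odd theta--characteristic.

The pair $(C,\sO_C(D))$ on $Y$ determines the data up to finitely many choices. Since $5+4+6=15=\dim|-2K_Y|$, this family dominates $\cS_6^-$. To add a marked point, we choose it first on $Y\setminus\Gamma$, and this imposes one linear condition on $C$. The resulting parameter space is rational.
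\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:7}]
We use Cornalba's compactification $\pi:\overline\cS_7^+\to\overline\cM_7$, with the notation of \cite{F}. It is projective with finite quotient singularities. Its boundary divisors $A_i,B_i$ have classes $\alpha_i,\beta_i$, with $\pi^*\delta_0=\alpha_0+2\beta_0$ and $\pi^*\delta_i=\alpha_i+\beta_i$ for $1\leq i\leq 3$. By \cite{F},
\begin{align*}
K_{\overline\cS_7^+}&=13\lambda-2\alpha_0-3\beta_0-(\alpha_1+\beta_1)-2\sum_{i=1}^3(\alpha_i+\beta_i),\\
[\overline\Theta_{\rm null}]&=\tfrac14\lambda-\tfrac1{16}\alpha_0-\tfrac12\sum_{i=1}^3\beta_i.
\end{align*}
By \cite{EH1}, the tetragonal divisor on $\overline\cM_7$ is a positive multiple of
$$\mathfrak b=15\lambda-2\delta_0-9\delta_1-15\delta_2-18\delta_3.$$
Comparing coefficients, we see that
$$K_{\overline\cS_7^+}+\tfrac17\beta_0-\tfrac{64}7[\overline\Theta_{\rm null}]-\tfrac57\pi^*\mathfrak b$$
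is a non--negative combination of the classes $\alpha_i,\beta_i$ with $i\geq1$.

We apply Proposition \ref{prop:crit} to $B_0$, $A_1$ and $B_1$. We have just checked (i). These three divisors are dominated, respectively, by
$$\cS^+_{6,2},\qquad\cS^+_{6,1}\times\cS^+_{1,1},\qquad\cS^-_{6,1}\times\cM_{1,1}.$$
So they are unirational by Propositions \ref{prop:62} and \ref{prop:61}, which gives (ii). Finally, $\overline\cS_7^+$ is uniruled by \cite{FV1}. By \cite{Lu} its non--canonical singularities occur only at curves with an elliptic tail, hence they lie in $A_1\cup B_1$. This gives (iii).
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[Be]{Be} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000), 39--64.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

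\bibitem[BS]{BS} N. Bruin, E. C. Sert\"oz, \emph{Prym varieties of genus four curves}, arXiv:1808.07881.

\bibitem[BV]{BV} A. Bruno, A. Verra, \emph{$\cM_{15}$ is rationally connected}, in: Projective varieties with unexpected properties, de Gruyter, 2005, 51--65.

\bibitem[Bu]{Bu} A. Bud, \emph{The birational geometry of $\overline\cR_{g,2}$ and Prym--canonical divisorial strata}, arXiv:2104.01718.

\bibitem[Ca]{Ca} F. Catanese, \emph{On the rationality of certain moduli spaces related to curves of genus 4}, Lecture Notes in Math. 1008, Springer, 1983, 30--50.

\bibitem[EH1]{EH1} D. Eisenbud, J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\geq23$}, Invent. Math. 90 (1987), 359--387.

\bibitem[EH2]{EH2} D. Eisenbud, J. Harris, \emph{Irreducibility of some families of linear series with Brill--Noether number $-1$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 33--53.

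\bibitem[F]{F} G. Farkas, \emph{The birational type of the moduli space of even spin curves}, Adv. Math. 223 (2010), 433--443.

\bibitem[FJP]{FJP} G. Farkas, D. Jensen, S. Payne, \emph{The non--abelian Brill--Noether divisor on $\overline\cM_{13}$ and the Kodaira dimension of $\overline\cR_{13}$}, arXiv:2110.09553.

\bibitem[FL]{FL} G. Farkas, K. Ludwig, \emph{The Kodaira dimension of the moduli space of Prym varieties}, J. Eur. Math. Soc. 12 (2010), 755--795.

\bibitem[FV1]{FV1} G. Farkas, A. Verra, \emph{Moduli of theta--characteristics via Nikulin surfaces}, Math. Ann. 354 (2012), 465--496.

\bibitem[FV2]{FV2} G. Farkas, A. Verra, \emph{Prym varieties and moduli of polarized Nikulin surfaces}, Adv. Math. 290 (2016), 314--328.

\bibitem[FV3]{FV3} G. Farkas, A. Verra, \emph{The uniruledness of the Prym moduli space of genus 9}, Adv. Math. 448 (2024), 109678.

\bibitem[FV4]{FV4} G. Farkas, A. Verra, \emph{The unirationality of $\overline\cS_9^-$ and moduli spaces of pointed spin curves}, arXiv:2604.18719.

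\bibitem[GHS]{GHS} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[HM]{HM} C. Hacon, J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007), 119--136.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kr]{Kr} S. Krug, \emph{Geometry of moduli spaces of spin and Prym curves of small genus}, Ph.D. thesis, Hannover.

\bibitem[LKV]{LKV} M. Lelli-Chiesa, A. L. Knutsen, A. Verra, \emph{(Uni)rational parametrizations of $\cR_{g,2}$, $\cR_{g,4}$ and $\cR_{g,6}$ in low genera}, arXiv:2310.16635.

\bibitem[Lu]{Lu} K. Ludwig, \emph{On the geometry of the moduli space of spin curves}, J. Algebraic Geom. 19 (2010), 133--171.

\bibitem[Mu]{Mu} D. Mumford, \emph{On the equations defining abelian varieties I}, Invent. Math. 1 (1966), 287--354.

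\bibitem[SB]{SB} N. I. Shepherd-Barron, \emph{Invariant theory for $S_5$ and the rationality of $M_6$}, Compositio Math. 70 (1989), 13--25.

\bibitem[Z]{Z} Q. Zhang, \emph{Rational connectedness of log $\mQ$--Fano varieties}, J. Reine Angew. Math. 590 (2006), 131--142.

\end{thebibliography}

\end{document}
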